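\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb,a4wide}
\usepackage[authoryear,round]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\one}{\mathbf 1}
\newcommand{\ee}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{A universal speed limit for substitutions on the ancestral line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\emph{keywords:} Moran model, ancestral line, substitution process, fitness landscape, mutation load, Haldane--Muller principle

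\section{Abstract}
We study the ancestral line of a Moran population with any finite number of types, arbitrary mutation rates, and an arbitrary fitness landscape that is constant in time. We prove that, if no type mutates at a total rate above $u$, then substitutions occur at stationarity at rate at most $9u$. This holds for every population size and every strength of selection. We also show that ancestors are on average fitter than the population, by at most a constant multiple of $u$. Both upper bounds come from a finite-population form of the Haldane--Muller principle, which we obtain by giving every individual a random level.

The constant $9$ may be replaced by $1$ in the limit of rare mutations and in an infinite population. We show that this is false in general, even if mutation is symmetric and all types mutate at the same rate. Moreover, fitness-changing mutations can be substituted arbitrarily many times faster than they arise in an average individual.

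\section{Introduction}
The \emph{molecular clock} can be read in two ways. Pedigree studies count the mutations that separate parents from their offspring. Phylogenetic studies count \emph{substitutions}, that is, mutations on the ancestral line from which the whole future population descends. The two rates agree under neutrality, and purifying selection makes the second one smaller. The mutation rate is therefore commonly regarded as a ceiling for the substitution rate, to be exceeded only when a population adapts to new conditions (see \citealp{Kimura83}). This view underlies the use of the ratio $dN/dS$ of nonsynonymous to synonymous rates as a test for adaptation. But beneficial substitutions also occur at equilibrium, where they compensate for deleterious ones. So it is not clear that a fixed fitness landscape imposes any ceiling, beyond the trivial bound of $N$ times the mutation rate in a population of size $N$.

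The \emph{ancestral line} of a finite population, or of its diffusion limit, is well understood when there are two fitness classes \citep{Fearnhead,Taylor,Lenz,Cordero}. Our starting point is the work of \citet{BCD}, who computed the mutation fluxes on this line in the two-type Moran model. They found that selection favours the fit type among the ancestors, raises the beneficial mutation rate on the line, and lowers the deleterious one. They used this to discuss the gap between pedigree and phylogenetic rates, and noted that a quantitative comparison calls for a fitness landscape on a large type space. Their main tool, the pruned lookdown ancestral selection graph, depends on having only two fitness values.

For general landscapes, the theory has mostly been developed in two limits. When mutations are rare, the population jumps between monomorphic states. In this setting, \citet{SW} proved that $dN/dS\le1$ at equilibrium if mutation is symmetric and synonymous changes are neutral. The known exceptions are transient \citep{Jones}, or arise because selection favours types that mutate faster \citep{Lawrie}. In an infinite population, the ancestral line is described by a Perron--Frobenius eigenvector and a variational principle \citep{HRWB,GB,BG}. Here the Haldane--Muller principle \citep{Haldane,Muller} says that the mean fitness falls short of the maximal one by at most the mutation rate. Neither limit covers finite populations in which many mutant clones compete. There are general entropy inequalities for such populations \citep{ML,Hledik}, but they involve the population size together with the fitness flux, the fitness variance, or the load.

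In this article, we show that there is a ceiling, and that it is higher than the mutation rate. Let $u$ be the largest total mutation rate of any type and $J$ the stationary substitution rate. Our main result is that
\begin{equation}\label{main}
 1<\sup\frac Ju\le 9,
\end{equation}
where the supremum runs over all population sizes, finite type spaces, mutation rates, and fitness landscapes. To our knowledge, neither inequality was known. The upper bound is not a local property of the dynamics: on an endless fitness gradient, the substitution rate tends to infinity with $N$ at fixed $u$ \citep{YEC}, and the landscapes in \eqref{main} may contain arbitrarily long gradients. What limits the average is that a stationary population must lose all the fitness it gains, and it can do so only slowly.

We set up the model and its ancestral line in Section~\ref{sec:model}. Section~\ref{sec:load} introduces our main tool, a system of random levels, and uses it to prove a Haldane--Muller principle for finite populations. In Section~\ref{sec:line}, we deduce bounds on the substitution rate, on the individual mutation rates along the line, and on the fitness of the ancestors. We also give a version for finite times and infinite type spaces. Section~\ref{sec:example} proves the lower bound in \eqref{main}, and Section~\ref{sec:bio} returns to pedigrees and phylogenies.

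\section{The model}\label{sec:model}
Let $N\ge2$, write $[N]=\{1,\dots,N\}$, and let $E$ be a finite set of types. An individual of type $x$ gives birth at rate $r(x)>0$, its \emph{fitness}. The child has type $x$ and takes the place of one of the $N$ individuals, picked uniformly. An individual of type $x$ mutates to type $y$ at rate $u(x,y)\ge0$. We assume these rates to be irreducible, allow silent mutations ($x=y$), and put
\[
 u:=\max_{x\in E}\sum_{y\in E}u(x,y)>0 .
\]
The model of \citet{BCD} is the case $E=\{0,1\}$, $r(0)=1+s$, $r(1)=1$, $u(x,y)=u\nu_y$.

For a type configuration $\xi\in E^N$, we write $r_i=r(\xi_i)$ and $\bar r=\frac1N\sum_i r_i$. Let $\xi^{i\to j}$ be obtained from $\xi$ by copying $\xi_i$ to position $j$, and $\xi^{i,y}$ by putting $y$ in position $i$. The configuration process $(\Xi_t)_{t\ge0}$ has generator
\[
 \cG g(\xi)=\sum_{i\ne j}\frac{r_i}N\big(g(\xi^{i\to j})-g(\xi)\big)
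 +\sum_{i,y}u(\xi_i,y)\big(g(\xi^{i,y})-g(\xi)\big).
\]
It is irreducible. We denote its stationary distribution by $\pi$, and averages over $\pi$ by $\E_\pi$.

\subsection{The ancestral line}
Within one unit of time, a given individual replaces all the others with a probability that is bounded away from zero. Hence exactly one of the individuals alive at a given time becomes ancestral to the entire population, and the time this takes has an exponential tail. These individuals form the \emph{ancestral line}. Let $h_i(\xi)$ be the probability that individual $i$ is on the line when the current configuration is $\xi$. Then $h=(h_i)_{i\in[N]}$ is a probability vector with positive entries.

At stationarity, the line has type $x$ with probability $a(x)$, and it carries on average $f(x,y)$ mutations from $x$ to $y$ per unit of time. By the Markov property,
\begin{equation}\label{flux}
 a(x)=\E_\pi\sum_{i:\,\xi_i=x}h_i(\xi),\qquad
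 f(x,y)=u(x,y)\,\E_\pi\sum_{i:\,\xi_i=x}h_i(\xi^{i,y}).
\end{equation}
Following \citet{BCD}, we call $f(x,y)$ the \emph{mutation flux} and $q(x,y):=f(x,y)/a(x)$ the \emph{mutation rate} on the line. Note that $q(x,x)=u(x,x)$. With the nonnegative convex function $\eta(z):=z\log z-z+1$, our quantities of interest are
\[
 J:=\sum_{x,y}f(x,y),\qquad
 G:=\sum_x a(x)r(x)-\E_\pi\bar r,\qquad
 H:=\sum_{x,y}a(x)u(x,y)\,\eta\Big(\frac{q(x,y)}{u(x,y)}\Big),
\]
where terms with $u(x,y)=0$ are omitted. Here $J$ is the \emph{substitution rate}. The fitness excess $G$ of the ancestors is the \emph{mutational loss} of \citet{HRWB}. The relative entropy $H$ measures how far selection moves the rates on the line away from the original ones.

\subsection{Two classical limits}\label{sec:limits}
We briefly explain why one might expect $J\le u$; nothing below depends on this. In the limit of rare mutations, $q(x,y)$ is $Nu(x,y)$ times the fixation probability of a single mutant. In an infinite population, $q(x,y)$ is determined by the reproductive values $z(x)$ of the types \citep{GB}. Explicitly,
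\[
 \frac{u(x,y)}{q(x,y)}=\frac1N\sum_{k=0}^{N-1}\Big(\frac{r(x)}{r(y)}\Big)^k
 \qquad\text{and}\qquad
 \frac{u(x,y)}{q(x,y)}=\frac{z(x)}{z(y)},
\]
respectively. Both ratios are at least $1+\omega(x)-\omega(y)$, with $\omega=\frac{N-1}2\log r$ in the first case and $\omega=\log z$ in the second. Multiply by $f(x,y)$ and sum. The terms with $\omega$ cancel because the fluxes into and out of each type balance. This leaves $J\le\sum_{x,y}a(x)u(x,y)\le u$.

\section{Random levels and the mutation load}\label{sec:load}
The classical load $\max_x r(x)-\E_\pi\bar r$ is not of order $u$ in a finite population, because the best type may be lost by drift \citep{KMC}. We therefore compare the mean fitness with the fitness values that are established in the population. For a configuration $\xi$ and $c>0$, let
\[
 b(c):=\frac1N\sum_i(c-r_i)_+,\qquad M(c):=\sum_i\Big(\frac{r_i}c-1\Big)_+ .
\]
The dependence on $\xi$ is suppressed throughout. The function $b$ is continuous, with $b(0)=0$, and $b'(c)\in[0,1]$ is the proportion of individuals with fitness below $c$. Statements about derivatives in $c$ are meant to hold outside a finite set, and integrals without limits are over $(0,\infty)$.

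\begin{definition}
The \emph{effective load} of a configuration is
\[
 L:=\int\min\{1,M(c)\}\dd b(c).
\]
\end{definition}

If the integrand were $1$ for all $c<\max_ir_i$, we would obtain $\max_ir_i-\bar r$. The weight discounts a fitness value $c$ when the individuals above it are too few, or their advantage is too small, to escape drift. This is the usual criterion for establishment at the front of a fitness wave \citep{DF}.

\subsection{The level inequality}
Let $U_1,\dots,U_N$ be independent and uniform on $(0,1)$, and call $r_iU_i$ the \emph{level} of individual $i$. Unlike the levels of a lookdown construction \citep{DK}, these have no dynamics; they only serve to define functions of $\xi$. The level of $i$ exceeds $c$ with probability
\[
 \sigma_i:=(1-c/r_i)_+ ,
\]
which is the survival probability of a linear birth-death process with rates $r_i$ and $c$. Let $K_c$ be the number of levels above $c$, and set
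\[
 p_k(c):=\P(K_c=k),\qquad T_k(c):=\P(K_c\ge k),\qquad
 V(c):=\frac{p_0(c)}c\int_c^\infty tM(t)\dd b(t).
\]
Since $\sigma_i/(1-\sigma_i)=(r_i/c-1)_+$, we have
\begin{equation}\label{p1}
 p_1=p_0M .
\end{equation}
For fixed $c$, we may apply the generator to $T_k(c)$ as a function of $\xi$.

\begin{prop}[level inequality]\label{prop:level}
For every configuration, every $c>0$, and every $k\in[N]$,
\[
 \frac1k\,\cG T_k(c)\ \ge\ \big(b(c)-u\big)p_k(c)+\one_{\{k=2\}}V(c).
\]
\end{prop}

\begin{proof}
Let $K^{j}$ and $K^{ij}$ count the levels above $c$ when individual $j$, or both $i$ and $j$, are left out. The probability $T_k(c)$ is an affine function of $\sigma_j$ with slope $\P(K^j=k-1)$, and
\begin{equation}\label{size}
 \sum_j\sigma_j\P(K^j=k-1)=kp_k .
\end{equation}
A mutation of $j$ lowers $\sigma_j$ by at most $\sigma_j$. So mutations contribute at least $-ukp_k$ to $\cG T_k(c)$.

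Put $g_i:=(r_i-c)_+$, so that $r_i\sigma_i=g_i$ and $r_i(1-\sigma_i)=r_i\wedge c$. The replacement of $j$ by a child of $i$ contributes
\[
 \frac{r_i}N(\sigma_i-\sigma_j)\P(K^j=k-1)
 =\frac{\sigma_i-\sigma_j}N\Big[(r_i\wedge c)\,\P(K^{ij}=k-1)+g_i\,\P(K^{ij}=k-2)\Big].
\]
Adding the two directions for each pair, we see that reproduction contributes $S_1+S_2$, where
\begin{align*}
 S_1&=\frac1N\sum_{i<j}(\sigma_i-\sigma_j)(r_i\wedge c-r_j\wedge c)\,\P(K^{ij}=k-1),\\
 S_2&=\frac1N\sum_{i<j}(\sigma_i-\sigma_j)(g_i-g_j)\,\P(K^{ij}=k-2).
\end{align*}
A pair enters $S_1$ only if one member, say $i$, has $r_i>c$ and the other has $r_j<c$. Then $\sigma_j=0$ and $K^{ij}=K^i$. Thus, by \eqref{size},
\[
 S_1=\frac1N\sum_j(c-r_j)_+\sum_i\sigma_i\P(K^i=k-1)=b(c)\,kp_k .
\]
Every term of $S_2$ is nonnegative, since $\sigma_i$ and $g_i$ are both nondecreasing in $r_i$.

It remains to evaluate $S_2$ for $k=2$. With $R_i:=r_i\vee c$, we have $1-\sigma_i=c/R_i$, and so
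\[
 \sigma_i-\sigma_j=\frac{c\,(g_i-g_j)}{R_iR_j},\qquad \P(K^{ij}=0)=\frac{p_0R_iR_j}{c^2}.
\]
Hence $S_2=\frac{p_0}{c}\cdot\frac1N\sum_{i<j}(g_i-g_j)^2$. As a function of $c$, the sum $\frac1N\sum_{i<j}(g_i-g_j)^2$ is continuous and vanishes for large $c$. Only pairs on opposite sides of $c$ contribute to its derivative, which is $-2b'(c)\sum_ig_i=-2b'(c)\,cM(c)$. Therefore $S_2=2V(c)$.
\end{proof}

Since $\E_\pi\cG T_k(c)=0$, we obtain a version of the Haldane--Muller principle with the classical constant.

\begin{coro}\label{coro:HM}
For all $c>0$ and $k\in[N]$, we have $\E_\pi[b(c)p_k(c)]\le u\,\E_\pi[p_k(c)]$.
\end{coro}

In words: given that exactly $k\ge1$ levels lie above $c$, the mean shortfall of fitness relative to $c$ is at most $u$.

\subsection{The load bound}
Corollary~\ref{coro:HM} concerns one value of $c$ at a time, whereas the population moves through the fitness scale. We now combine the level inequalities for all $c$ and $k$.

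\begin{theorem}\label{thm:load}
Let $N\ge10$. There is a function $\Phi$ of $(r_1,\dots,r_N)$, depending only on $N$ and $u$, such that
\begin{equation}\label{drift}
 \cG\Phi\ge L-11u
\end{equation}
in every configuration. If each $r_i$ is changed by at most $s$, then $\Phi$ changes by at most $(3+\log N)s/u$. In particular, \eqref{drift} gives
\[
 \E_\pi L\le 11u .
\]
\end{theorem}

Dividing all rates by $u$ divides both $\cG$ and $L$ by $u$. We may and do assume that $u=1$ for the rest of this section. Put
\[
 \kappa(c):=\min\{1,N/c\},\qquad \lambda(c):=\min\{1,c/N\}=\frac cN\,\kappa(c),\qquad m(c):=\min\{\lfloor c\rfloor,N\}.
\]
Let $\psi_m(k):=\binom{N-k}m/\binom Nm$ be the probability that a sample of $m$ distinct individuals avoids $k$ given ones. Our function is
\begin{equation}\label{Phi}
 \Phi:=\int\sum_{k=1}^N\frac{w(c,k)}k\,T_k(c)\dd c,\qquad
 w(c,k):=\psi_{m(c)}(k)\one_{\{c\ge2\}}+k\,\kappa(c)\one_{\{k\le2\}}.
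\end{equation}
The first part of $w$ is needed for $c<N$, where a line of descent typically mutates before it coalesces with another. The second part takes over for $c>N$.

Let $Q_m:=\sum_{k=0}^N\psi_m(k)p_k$ be the probability that a sample of size $m$ contains no level above $c$. It is nonincreasing in $m$, with $Q_N=p_0$. Set
\[
 Q(c):=Q_{m(c)}(c),\qquad D:=Q-p_0,\qquad W:=D\,\one_{\{c\ge2\}}+\kappa\,(p_1+2p_2).
\]
Then $0\le D\le1$, and $D(c)=0$ for $c\ge N$. Since $W=\sum_{k\ge1}w(\cdot,k)p_k$ and $w(\cdot,2)\ge2\kappa$, Proposition~\ref{prop:level} yields
\begin{equation}\label{split}
 \cG\Phi\ge\int(b-1)_+W\dd c+2\int\kappa V\dd c-\int(1-b)_+W\dd c .
\end{equation}

We bound the positive and the negative terms in two lemmas. Both use $d_k:=-T_k'$, which is the probability density of the $k$th largest level. If $r_i>c$, then $\sigma_i'=-(1-\sigma_i)/c$. So $c\,d_{k+1}=\sum_{i:\,r_i>c}\P(K_c=k,\ r_iU_i\le c)$. On the event $\{K_c=k\}$, exactly $N(1-b')-k$ individuals have fitness above $c$ and level at most $c$. Hence
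\begin{equation}\label{density}
 c\,d_{k+1}=\big(N(1-b')-k\big)\,p_k,\qquad 0\le k<N .
\end{equation}

\begin{lemma}\label{lem:gain}
In every configuration, $\int(b-1)_+W\dd c+2\int\kappa V\dd c\ge L-2$.
\end{lemma}

\begin{proof}
Let $\phi:=(b-2)_+$ and $\iota:=\one_{\{b>2\}}$, so that $0\le\phi'\le\min\{\iota,b'\}$. By \eqref{p1}, we have $\min\{1,M\}\le(1-p_0)+p_0M=1-p_0+p_1$. Thus
\begin{equation}\label{g1}
 L-2\le\int(1-p_0+p_1)\dd\phi=\int(1-Q)\dd\phi+\int D\dd\phi+\int p_1\dd\phi .
\end{equation}
Since $\kappa+\lambda\ge1$, the last two terms satisfy
\begin{equation}\label{g2}
 \int D\dd\phi+\int p_1\dd\phi\le\int\iota\,(D+\kappa p_1)\dd c+\int\lambda p_1\dd b .
\end{equation}

For the first term, we bound the growth of $Q$. Summation by parts and the identity $\psi_m(k)-\psi_m(k+1)=m\psi_m(k)/(N-k)$ give $Q_m=1-\sum_{k<N}\frac{m\psi_m(k)}{N-k}T_{k+1}$. By \eqref{density},
\[
 Q_m'=\frac mc\sum_{k<N}\psi_m(k)\,\frac{N(1-b')-k}{N-k}\,p_k\le\frac mc\,(1-b')\,Q_m .
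\]
For $c<N$, this implies $Q'\le(1-b')Q\le D+(1-b')p_0=D+\lambda d_1$, again by \eqref{density}. For $c>N$, we have $Q'=p_0'=d_1=\lambda d_1$. The jumps of $Q$, at the integers, are downward. Since $\phi(0)=0$ and $Q(c)=1$ for large $c$, integration by parts gives
\begin{equation}\label{g3}
 \int(1-Q)\dd\phi=\int\phi\dd Q\le\int\phi D\dd c+\int\phi\lambda d_1\dd c .
\end{equation}
Next, $p_1'=d_2-d_1$. We also have $\lambda'\le\kappa/N$, and $\lambda d_2\le(1-1/N)\kappa p_1$ by \eqref{density}. A second integration by parts gives
\begin{equation}\label{g4}
 \int\phi\lambda d_1\dd c=\int\phi\,(\lambda d_2+\lambda'p_1)\dd c+\int\lambda p_1\dd\phi
 \le\int\phi\kappa p_1\dd c+\int\lambda p_1\dd b .
\end{equation}
The function $\phi+\iota$ is at most $(b-1)_+$, and it vanishes for $c\le2$ because $b(c)\le c$. So \eqref{g1}--\eqref{g4} combine to
\[
 L-2\le\int(b-1)_+W\dd c+2\int\lambda p_1\dd b .
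\]

Finally, $p_0(c)=\prod_i\min\{1,c/r_i\}\ge(c/t)^Np_0(t)$ for $c\le t$, and $\kappa$ is nonincreasing. By Fubini's theorem and \eqref{p1},
\[
 \int\kappa V\dd c=\int tM(t)\int_0^t\kappa(c)p_0(c)\frac{\mathrm dc}c\dd b(t)
 \ge\int\frac tN\,\kappa(t)M(t)p_0(t)\dd b(t)=\int\lambda p_1\dd b .
\]
This proves the lemma.
\end{proof}

\begin{lemma}\label{lem:cost}
If $N\ge10$, then $\int(1-b)_+W\dd c\le9$ in every configuration.
\end{lemma}

\begin{proof}
We may rewrite \eqref{density} as $(1-k/N)\kappa p_k=\kappa b'p_k+\lambda d_{k+1}$. Therefore
\[
 (1-2/N)\,\kappa\,(p_1+2p_2)\le2b'+d_2+2d_3 .
\]
Now $\int(1-b)_+\dd b=1/2$, and $d_2$ and $d_3$ are probability densities. Hence
\[
 \int(1-b)_+\,\kappa\,(p_1+2p_2)\dd c\le\frac4{1-2/N}\le5 .
\]

Let $c_*$ be the point with $b(c_*)=1$. It remains to show that the integral of $(1-b)D$ over $2\le c<c_*$ is at most $4$. For $c<c_*$, we have $\sigma_i\ge(r_i\wedge c_*-c)/c_*$, and the numbers $r_i\wedge c_*$ have mean $c_*-1$. So the numbers $1-\sigma_i$ have mean at most $(c+1)/c_*$. Now $Q_m$ is the average of $\prod_{i\in I}(1-\sigma_i)$ over all sets $I$ of size $m$. Maclaurin's inequality thus gives
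\[
 D(c)\le\Big(\frac{c+1}{c_*}\Big)^{\lfloor c\rfloor}
\]
for $c<N$, and this is trivially true for $c\ge N$.

We split the range of integration into three parts. Where $c\ge c_*-1$, we use $D\le1$ and $1-b(c)\le c_*-c$, and obtain at most $1/2$. Where $c+1\le c_*/2$, we obtain at most $\sum_{m\ge2}2^{-m}=1/2$. In the remaining part, $c+1<c_*$ and $\lfloor c\rfloor+1\ge n:=\max\{3,\lfloor c_*/2\rfloor\}$. This part contributes at most
\[
 \int_0^{c_*}(t/c_*)^{n-1}\dd t=\frac{c_*}n\le\frac83 .
\]
The three bounds add up to less than $4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:load}]
Inequality \eqref{drift} follows from \eqref{split} and the two lemmas, and $\E_\pi\cG\Phi=0$. If $\Lambda_k$ is the $k$th largest level, then \eqref{Phi} reads
\[
 \Phi=\sum_{k=1}^N\frac1k\,\E\int_0^{\Lambda_k}w(c,k)\dd c .
\]
Changing each $r_i$ by at most $s$, while keeping the $U_i$, moves each $\Lambda_k$ by at most $s$. The remaining claim follows from $\sum_k\sup_cw(c,k)/k\le3+\log N$.
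\end{proof}

\section{The substitution process on a general landscape}\label{sec:line}
We now transfer the load bound to the ancestral line. We begin with the stationary case and then turn to finite times.

\subsection{The stationary case}

\begin{theorem}\label{thm:main}
The following hold for every finite type space, every fitness landscape, and all irreducible mutation rates.
\begin{enumerate}
\item For every $N$, the substitution rate satisfies $J\le9u$.
\item For every $N$, we have $0\le H\le G\le6\,\E_\pi L$ and $H\le\E_\pi L$. Moreover, $G>0$ unless $r$ is constant.
\item If $N\ge10$, then $H\le11u$ and $G\le66u$.
\end{enumerate}
\end{theorem}

The proof needs no formula for $h$. For a probability vector $z=(z_i)_{i\in[N]}$ with positive entries, let
\[
 F(z):=\frac1N\sum_{i,j}r_i\log(1+z_i-z_j),\qquad
 \Gamma(z):=\frac1N\sum_{i,j}r_i(z_i-z_j)=\sum_ir_iz_i-\bar r .
\]
Then $G=\E_\pi\Gamma(h)$. Also $F\le\Gamma$, with equality only for the uniform vector. In the spirit of \citet{Kelly}, $F(z)$ is the logarithmic growth rate of a capital that is spread over the individuals in proportions $z$ and copied at births. The first of our two lemmas is a finite-population relative of the entropy relations for lineages in branching populations \citep{BG,Nozoe}. The second holds for all $z$, which is why we do not need to know $h$.

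\begin{lemma}\label{lem:entropy}
We have $H\le\E_\pi F(h)$.
\end{lemma}

\begin{proof}
Let $e$ run through the reproduction and mutation events that are possible in $\xi$. Denote the rate of $e$ by $\gamma_e$ and the resulting configuration by $\xi^e$. Let $e(k)$ be the individual before the event from which $k$ descends. So $e(j)=i$ if a child of $i$ replaces $j$, and $e(k)=k$ in all other cases. A first-step decomposition gives
\begin{equation}\label{harmonic}
 \sum_e\gamma_e\Big(\sum_{k:\,e(k)=i}h_k(\xi^e)-h_i(\xi)\Big)=0,\qquad i\in[N].
\end{equation}
Let $S:=-\sum_ih_i\log h_i$. Multiply \eqref{harmonic} by $\log h_i(\xi)$, sum over $i$, and add the result to $\cG S(\xi)$. This yields
\[
 \cG S(\xi)=\sum_e\gamma_e\sum_kh_k(\xi^e)\log\frac{h_{e(k)}(\xi)}{h_k(\xi^e)} .
\]
If $e$ replaces $j$ by a child of $i$, then Jensen's inequality bounds the inner sum by
\[
 \log\sum_kh_{e(k)}(\xi)=\log\big(1+h_i(\xi)-h_j(\xi)\big).
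\]
If $e$ is a mutation of $i$, the inner sum equals $-\sum_kh_k(\xi)\,\eta\big(h_k(\xi^e)/h_k(\xi)\big)$, and we keep only the term $k=i$. Since $\E_\pi\cG S=0$, we obtain
\[
 \sum_{x,y}u(x,y)\,\E_\pi\sum_{i:\,\xi_i=x}h_i(\xi)\,\eta\Big(\frac{h_i(\xi^{i,y})}{h_i(\xi)}\Big)\le\E_\pi F(h).
\]
For each $(x,y)$, apply Jensen's inequality with the probability weights $\pi(\xi)h_i(\xi)\one_{\{\xi_i=x\}}/a(x)$ on the pairs $(\xi,i)$. By \eqref{flux}, the left-hand side is at least $H$.
\end{proof}

\begin{lemma}\label{lem:kelly}
In every configuration and for every $z$, we have $F(z)\le L$ and $F(z)+\Gamma(z)\le6L$.
\end{lemma}

\begin{proof}
Take either $\chi(t)=\log(1+t)$ and $\alpha=1$, or $\chi(t)=\frac12(t+\log(1+t))$ and $\alpha=3$. In both cases, $\chi(-t)\le-t$ and $\chi'(t)\le(1+t/\alpha)^{-1}$ for $0\le t<1$. For a pair with $z_i\ge z_j$, it follows that
\[
 r_i\chi(z_i-z_j)+r_j\chi(z_j-z_i)\le\int_0^{z_i-z_j}\big(r_i\chi'(t)-r_j\big)\dd t
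 \le\int_0^{z_i}\Big(\frac{r_i}{1+t/\alpha}-r_j\Big)_+\dd t .
\]
We sum over all pairs and use Fubini's theorem:
\begin{align*}
 \frac1N\sum_{i,j}r_i\chi(z_i-z_j)&\le\sum_i\int_0^{z_i}b\Big(\frac{r_i}{1+t/\alpha}\Big)\dd t
 =\int\sum_i\min\Big\{z_i,\alpha\Big(\frac{r_i}c-1\Big)_+\Big\}\dd b(c)\\
 &\le\int\min\{1,\alpha M\}\dd b\le\alpha L .
\end{align*}
The left-hand side is $F(z)$ in the first case and $\frac12(F(z)+\Gamma(z))$ in the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The two lemmas and $F\le\Gamma$ give
\[
 0\le H\le\E_\pi F(h)\le\min\{G,\E_\pi L\},\qquad G\le\E_\pi[\Gamma(h)+F(h)]\le6\,\E_\pi L .
\]
If $G=0$, then $F(h)=\Gamma(h)$ in every configuration, so $h_i\equiv1/N$. Then \eqref{harmonic} says that $r_i=\bar r$ for all $i$ and $\xi$, so $r$ is constant. This proves (2), and (3) follows from Theorem~\ref{thm:load}.

For (1), note that $J\le Nu$ by \eqref{flux}, so we may assume $N\ge10$. We have $\beta z\le\eta(z)+\ee^\beta-1$ for all $z,\beta\ge0$. Take $z=q(x,y)/u(x,y)$, multiply by $a(x)u(x,y)$, and sum over a set $B\subseteq E^2$:
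\begin{equation}\label{young}
 \beta\sum_{(x,y)\in B}f(x,y)\le H+(\ee^\beta-1)\sum_{(x,y)\in B}a(x)u(x,y).
\end{equation}
With $B=E^2$ and $\beta=\log9$, this gives $J\le19u/\log9<9u$.
\end{proof}

The choice $\ee^\beta=1+u/v$ in \eqref{young} gives a bound for any class of mutations, such as the beneficial ones.

\begin{coro}
Let $N\ge10$ and $B\subseteq E^2$. If mutations in $B$ occur at total rate at most $v>0$ in every type, then their total flux on the ancestral line is at most $12u/\log(1+u/v)$.
\end{coro}

\begin{remark}
The bounds on $H$, $G$, and $\E_\pi L$ have the right order for every $N\ge10$. Take two types with $u(0,1)=u$, and let $r(0)\to\infty$. Then $a(0)\to1$ and $q(0,1)\to0$, so $\liminf H\ge u$. By Theorem~\ref{thm:main}(2), the same is true of $G$ and $\E_\pi L$.
\end{remark}

\subsection{Finite times and infinite type spaces}
Inequality \eqref{drift} and Lemma~\ref{lem:kelly} hold configuration by configuration. Their proofs use nothing about mutation except the bound $u$ on its total rate. This allows us to drop stationarity, irreducibility, and the finiteness of $E$, and to control all lines of descent at once.

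\begin{theorem}\label{thm:transient}
Let $E$ be any measurable space, let every type mutate at total rate at most $u$, and suppose that $s:=\sup r-\inf r<\infty$. Let $X_i(t)$ be the number of mutations in $[0,t]$ on the line of descent of the individual in position $i$ at time $t$. Then, for every initial configuration,
\[
 \E\max_{i\in[N]}X_i(t)\le9ut+(1+\log N)\Big(1+\frac su\Big).
\]
\end{theorem}

\begin{proof}
For $N\le9$, the expected number of mutations in the whole population is at most $9ut$. For $N\ge10$, put $Z:=\sum_i9^{X_i}$ and $z_i:=9^{X_i}/Z$. The replacement of $j$ by a child of $i$ multiplies $Z$ by $1+z_i-z_j$, and a mutation of $i$ multiplies it by $1+8z_i$. By Lemma~\ref{lem:kelly} and \eqref{drift}, the drift of $\log Z$ is at most
\[
 F(z)+8u\le L+8u\le\cG\Phi+19u .
\]
The jump rates and $\Phi$ are bounded, and $\log Z$ grows at most linearly in the number of jumps. So Dynkin's formula applies, and Theorem~\ref{thm:load} gives
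\[
 \log9\cdot\E\max_iX_i(t)\le\E\log Z_t\le\log N+19ut+(3+\log N)\frac su .
\]
Dividing by $\log9$ yields the claim.
\end{proof}

\section{Substitution faster than mutation}\label{sec:example}
Section~\ref{sec:limits} suggests that the constant $9$ might be replaced by $1$. We now show that it cannot. Let
\[
 J^*:=\sum_{x,y:\,r(x)\ne r(y)}f(x,y),\qquad u^*(x):=\sum_{y:\,r(y)\ne r(x)}u(x,y)
\]
be the flux of fitness-changing substitutions and the rate of fitness-changing mutations in type $x$. In the limit of rare mutations, the argument of Section~\ref{sec:limits} gives $J^*\le\sum_xa(x)u^*(x)$. This is the inequality $dN/dS\le1$ in our setting.

\begin{theorem}\label{thm:example}
For every $u>0$, there is a constant $c_u>0$ with the following property. For all sufficiently large $N$, there is a model with fitness values in $[1,1+u/8]$, with symmetric mutation rates, without silent mutations, and with total mutation rate $u$ in every type, such that
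\[
 J>u\qquad\text{and}\qquad
 J^*\ge c_u\frac{\sqrt N}{(\log N)^2}\,\max\Big\{\sum_xa(x)u^*(x),\ \E_\pi u^*(\xi_1)\Big\}.
\]
\end{theorem}

The idea is to make the population run around a cycle. It climbs a ladder by many small beneficial substitutions. At the top, it is invaded by a still fitter type that lies at the entrance of a corridor of equally fit types. Mutation pushes the invaders along the corridor, but they take over before any of them reaches its end. There they drop to the foot of the ladder. The climb gains of order $\sqrt N$ substitutions over the neutral expectation, and the descent loses only $O((\log N)^2)$.

We first construct a reversible model with silent mutations, and make it symmetric at the end. Constants in $O(\cdot)$ depend only on $u$. Put
\[
 s:=\frac u{16},\qquad n:=\lceil(\log N)^2\rceil,\qquad j:=\Big\lceil\frac{\sqrt N}{n+1}\Big\rceil,\qquad
 \ell:=j(n+1),\qquad\delta:=2^{-j}.
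\]
Then $\ell\sim\sqrt N$, and $\delta$ decays faster than any power of $N$. The types are the integers modulo $\ell+n+1$. The \emph{ladder} types $k=0,\dots,\ell$ have fitness $(1+s)^{k/\ell}$, and the \emph{corridor} types $\ell+1,\dots,\ell+n$ have fitness $1+2s$. For rational $\eps\in[0,1/4]$, the mutation rates are
\[
\begin{array}{c|ccc}
 & k=0 & 1\le k\le\ell & \ell<k\le\ell+n\\ \hline
 u(k,k+1) & \eps u & \eps u & u/2\\
 u(k,k-1) & \delta\eps u & 2\eps u & \delta u/2
\end{array}
\]
and silent mutations bring the total rate of each type up to $u$. Since $2^\ell\delta^{n+1}=1$, the products of the rates in the two directions around the cycle agree. So the rates are reversible for $\eps>0$.

\begin{lemma}\label{lem:corridor}
Let $\eps=0$, let $N$ be large, and let $\tau$ be the first time at which no individual has a corridor type.
\begin{enumerate}
\item The time $\tau$ is almost surely finite. If there is initially one individual in the corridor, then $\E\tau\le16(n+1)/u$.
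\item Start with one individual of type $\ell+1$ and $N-1$ of type $\ell$. With probability at least $\theta:=s/(2+4s)$, all individuals have type $0$ at time $\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Give weight $2^{\ell+n+1-k}$ to an individual of corridor type $k$, and weight $0$ to all others. Let $Z$ be the total weight. Reproduction contributes at most $2sZ$ to the drift of $Z$, since $r_i-\bar r\le2s$. A forward mutation at least halves a weight, and a backward mutation at most doubles it. For $\delta\le1/8$, the drift is therefore at most
\[
 (2s-u/4+\delta u/2)Z\le-uZ/16 .
\]
Hence $\P(\tau>t)\le Z_0\ee^{-ut/16}$, and $Z_0\le2^n$ if there is one individual in the corridor.

(2) Consider first the process in which mutations in the corridor are recorded but do not change the type. The number $Y$ of corridor individuals then moves up at rate $(1+2s)Y(N-Y)/N$ and down at rate $(1+s)Y(N-Y)/N$. It reaches $N$ with probability at least $s/(1+2s)=2\theta$. Its jump chain has a fixed bias, so the expected number of visits to each state is $O(1)$, and the mean absorption time is $O(\log N)$. Thus $Y=N$ at time $t_0:=(\log N)^{3/2}$ with probability at least $2\theta-o(1)$.

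This process has the same genealogy as the original one until an individual leaves the corridor. That requires a backward mutation, or $n$ mutations on one line of descent. The probability of a backward mutation at any time before $\tau$ is at most $N\delta u\,\E\tau=o(1)$. By comparison with a Yule process, the probability that a line descending from the initial mutant collects $n$ mutations before $t_0$ is at most
\[
 \ee^{(1+2s)t_0}\frac{(ut_0)^n}{n!},
\]
which tends to $0$ since $t_0=o(n)$. So, with probability at least $2\theta-o(1)$, the whole population is in the corridor at time $t_0$ and no backward mutation ever occurs. The corridor can then be left only towards type $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Fix a large $N$ and let $\eps\downarrow0$. Let $\mathbf k$ be the configuration in which all individuals have type $k$, and let $\cM:=\{\mathbf k:0\le k\le\ell\}$. For $\eps=0$, the process is absorbed in $\cM$ from every initial state, by Lemma~\ref{lem:corridor}(1). The hitting distribution of $\cM$ and the mean occupation times before hitting $\cM$ thus solve finite linear systems that are nonsingular at $\eps=0$. So they are continuous at $\eps=0$. The same holds for $h$, since the time until one individual is ancestral to all has an exponential tail, uniformly in $\eps$.

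The total rate of leaving a state in $\cM$ is proportional to $\eps$. Decomposing the stationary process into excursions from $\cM$, we obtain $\pi(\cM)\to1$. We pass to a subsequence along which $\pi(\mathbf k)\to\varpi_k$ for $0\le k\le\ell$.

At $\eps=0$, a single mutant of type $k+1$ fixes in a population of type $k<\ell$ with probability
\[
 \varrho=\frac{1-(1+s)^{-1/\ell}}{1-(1+s)^{-N/\ell}}\sim\frac{\log(1+s)}{\sqrt N}.
\]
Choose $k<\ell$ with $\varpi_k\le1/\ell$. At stationarity, excursions from $\{\mathbf0,\dots,\mathbf k\}$ to the rest of $\cM$ are as frequent as excursions in the opposite direction. To first order in $\eps$, the former start with a mutation from $k$ to $k+1$ or from $0$ into the corridor. The latter include those of Lemma~\ref{lem:corridor}(2). Dividing the two frequencies by $N\eps u$, we find in the limit that
\[
 \theta\varpi_\ell\le\varrho\varpi_k+\delta,\qquad\text{so that}\qquad\varpi_\ell=O(1/N).
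\]

Let $\cC$ be the set of configurations that contain a corridor type. To first order in $\eps$, only excursions that start with a mutation into the corridor spend time in $\cC$. By Lemma~\ref{lem:corridor}(1),
\[
 \limsup_{\eps\downarrow0}\frac{\pi(\cC)}\eps\le16(n+1)N(\varpi_\ell+\delta)=O(n).
\]
In configuration $\xi$, every individual has nonsilent mutations at rate at most $3\eps u+u\one_{\cC}(\xi)$. For small $\eps$ in our subsequence, it follows that
\begin{equation}\label{few}
 \sum_{x\ne y}a(x)u(x,y)=O(n)\,\eps u
 \qquad\text{and}\qquad
 \E_\pi\sum_{y\ne\xi_1}u(\xi_1,y)=O(n)\,\eps u .
\end{equation}
On the other hand, keeping only the configurations in $\cM$ in \eqref{flux}, we obtain
\begin{equation}\label{many}
 \liminf_{\eps\downarrow0}\frac1{\eps u}\sum_{k<\ell}f(k,k+1)\ge N\varrho\,(1-\varpi_\ell)\sim\sqrt N\log(1+s).
\end{equation}
Fix $\eps$ small enough. The substitutions in \eqref{many} change fitness, and fitness-changing mutations are not silent. So \eqref{few} and \eqref{many} give the claimed bound on $J^*$. Since $f(x,x)=a(x)u(x,x)$ and every type has total rate $u$, they also give, for large $N$,
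\[
 J-u=\sum_{x\ne y}f(x,y)-\sum_{x\ne y}a(x)u(x,y)>0 .
\]

It remains to make the model symmetric. The ratios of the mutation rates are rational, so there are integers $\mu(x)\ge2$ with $\mu(x)u(x,y)=\mu(y)u(y,x)$. Replace each type $x$ by $\mu(x)$ copies of the same fitness. Let a copy of $x$ mutate to each copy of $y\ne x$ at rate $u(x,y)/\mu(y)$, and to each other copy of $x$ at rate $u(x,x)/(\mu(x)-1)$. These rates are symmetric and irreducible, none is silent, and they sum to $u$ for every type. Identifying the copies returns the previous process, with the same genealogy and the same mutation events. Hence all quantities in the theorem are unchanged.
\end{proof}

\section{Pedigrees and phylogenies}\label{sec:bio}
Suppose, as \citet{BCD} do in their comparison with data, that all types mutate at the same total rate $u$. Then $u$ is the rate seen in pedigrees, and $J$ is the rate seen in phylogenies. Jensen's inequality and Theorem~\ref{thm:main} give
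\[
 u\,\eta(J/u)\le H\le\min\{G,\E_\pi L\}.
\]
So a discrepancy between the two rates, in either direction, requires a definite fitness difference. For human mitochondrial DNA, the studies discussed by \citet{BCD} suggest $J/u\approx0.1$, and $\eta(0.1)>0.66$. If selection on a fixed landscape is the only cause, then the fitness of the ancestors must exceed the population mean by more than $0.66u$, and the mean effective load must be at least as large. This conclusion needs no assumption about the number of types, epistasis, or the population size.

The two directions are nevertheless very different. Selection can make $J/u$ arbitrarily small, but it cannot raise it above $9$. By Theorem~\ref{thm:transient}, a clock that runs faster than this in the long run is impossible on any bounded landscape. Within the Moran framework, it requires an unbounded range of fitness, or selection that depends on time or on the composition of the population.

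Theorem~\ref{thm:example} shows that the familiar threshold $1$ does not have this property. Its second assertion shows that there is no universal threshold at all for the analogue of $dN/dS$, where fitness-changing substitutions are compared with the mean rate of fitness-changing mutations. The inequality $dN/dS\le1$ at equilibrium thus does not extend from the limit of rare mutations to general polymorphic populations.

We have not determined the supremum in \eqref{main}. Our constants are not optimised, and $J/u$ is only slightly above $1$ in the example. The example also uses a large, specially designed type space. We do not know whether $J\le u$ holds on sequence space with independently and symmetrically mutating sites, even for additive fitness.

\begin{thebibliography}{99}

\bibitem[Baake et al.(2024)]{BCD}
E. Baake, F. Cordero, and E. Di Gaspero. \textit{The mutation process on the ancestral line under selection}. Theor. Popul. Biol. \textbf{158} (2024), 60--75; arXiv:2306.03512.

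\bibitem[Baake and Georgii(2007)]{BG}
E. Baake and H.-O. Georgii. \textit{Mutation, selection, and ancestry in branching models: a variational approach}. J. Math. Biol. \textbf{54} (2007), 257--303.

\bibitem[Cordero(2017)]{Cordero}
F. Cordero. \textit{Common ancestor type distribution: a Moran model and its deterministic limit}. Stoch. Processes Appl. \textbf{127} (2017), 590--621.

\bibitem[Desai and Fisher(2007)]{DF}
M.M. Desai and D.S. Fisher. \textit{Beneficial mutation--selection balance and the effect of linkage on positive selection}. Genetics \textbf{176} (2007), 1759--1798.

\bibitem[Donnelly and Kurtz(1999)]{DK}
P. Donnelly and T.G. Kurtz. \textit{Particle representations for measure-valued population models}. Ann. Probab. \textbf{27} (1999), 166--205.

\bibitem[Fearnhead(2002)]{Fearnhead}
P. Fearnhead. \textit{The common ancestor at a nonneutral locus}. J. Appl. Probab. \textbf{39} (2002), 38--54.

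\bibitem[Georgii and Baake(2003)]{GB}
H.-O. Georgii and E. Baake. \textit{Supercritical multitype branching processes: the ancestral types of typical individuals}. Adv. Appl. Probab. \textbf{35} (2003), 1090--1110.

\bibitem[Haldane(1937)]{Haldane}
J.B.S. Haldane. \textit{The effect of variation on fitness}. Am. Nat. \textbf{71} (1937), 337--349.

\bibitem[Hermisson et al.(2002)]{HRWB}
J. Hermisson, O. Redner, H. Wagner, and E. Baake. \textit{Mutation--selection balance: ancestry, load, and maximum principle}. Theor. Popul. Biol. \textbf{62} (2002), 9--46.

\bibitem[Hled\'{\i}k et al.(2022)]{Hledik}
M. Hled\'{\i}k, N. Barton, and G. Tka\v{c}ik. \textit{Accumulation and maintenance of information in evolution}. Proc. Natl. Acad. Sci. USA \textbf{119} (2022), e2123152119.

\bibitem[Jones et al.(2017)]{Jones}
C.T. Jones, N. Youssef, E. Susko, and J.P. Bielawski. \textit{Shifting balance on a static mutation--selection landscape: a novel scenario of positive selection}. Mol. Biol. Evol. \textbf{34} (2017), 391--407.

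\bibitem[Kelly(1956)]{Kelly}
J.L. Kelly. \textit{A new interpretation of information rate}. Bell Syst. Tech. J. \textbf{35} (1956), 917--926.

\bibitem[Kimura(1983)]{Kimura83}
M. Kimura. \textit{The Neutral Theory of Molecular Evolution}. Cambridge University Press, Cambridge (1983).

\bibitem[Kimura et al.(1963)]{KMC}
M. Kimura, T. Maruyama, and J.F. Crow. \textit{The mutation load in small populations}. Genetics \textbf{48} (1963), 1303--1312.

\bibitem[Lawrie et al.(2011)]{Lawrie}
D.S. Lawrie, D.A. Petrov, and P.W. Messer. \textit{Faster than neutral evolution of constrained sequences: the complex interplay of mutational biases and weak selection}. Genome Biol. Evol. \textbf{3} (2011), 383--395.

\bibitem[Lenz et al.(2015)]{Lenz}
U. Lenz, S. Kluth, E. Baake, and A. Wakolbinger. \textit{Looking down in the ancestral selection graph: a probabilistic approach to the common ancestor type distribution}. Theor. Popul. Biol. \textbf{103} (2015), 27--37.

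\bibitem[Muller(1950)]{Muller}
H.J. Muller. \textit{Our load of mutations}. Am. J. Hum. Genet. \textbf{2} (1950), 111--176.

\bibitem[Mustonen and L\"assig(2010)]{ML}
V. Mustonen and M. L\"assig. \textit{Fitness flux and ubiquity of adaptive evolution}. Proc. Natl. Acad. Sci. USA \textbf{107} (2010), 4248--4253.

\bibitem[Nozoe et al.(2017)]{Nozoe}
T. Nozoe, E. Kussell, and Y. Wakamoto. \textit{Inferring fitness landscapes and selection on phenotypic states from single-cell genealogical data}. PLoS Genet. \textbf{13} (2017), e1006653.

\bibitem[Spielman and Wilke(2015)]{SW}
S.J. Spielman and C.O. Wilke. \textit{The relationship between dN/dS and scaled selection coefficients}. Mol. Biol. Evol. \textbf{32} (2015), 1097--1108.

\bibitem[Taylor(2007)]{Taylor}
J.E. Taylor. \textit{The common ancestor process for a Wright--Fisher diffusion}. Electron. J. Probab. \textbf{12} (2007), 808--847.

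\bibitem[Yu et al.(2010)]{YEC}
F. Yu, A. Etheridge, and C. Cuthbertson. \textit{Asymptotic behavior of the rate of adaptation}. Ann. Appl. Probab. \textbf{20} (2010), 978--1004.

\end{thebibliography}
\end{document}
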